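\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\ms}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp conditions for a non-local Fokker-Planck model]{Sharp conditions for well-posedness and convergence in a non-local Fokker-Planck model of Becker-D\"oring type}
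\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-local Fokker-Planck equation which Conlon and Schlichting proposed as a continuum Becker-D\"oring model. They proved well-posedness and convergence to equilibrium under bounds on two derivatives of the coefficients and a two-sided bound on the growth rate of clusters. Our basic assumption is only that this rate and the critical equilibrium are subexponential in the cluster mass.

The first result is a necessary and sufficient condition for solvability with all data of finite mass. The second is that every global solution which dissipates the free energy converges to the equilibrium selected by its mass. If clusters grow fast, supercritical solutions gel in finite time. We continue them with a condensate and prove strong convergence, and also uniqueness for regular coefficients. This settles the whole range of power law coefficients.

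Two counterexamples show that the assumptions used for convergence and for uniqueness cannot be relaxed by any unbounded factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model, its solvability and its long-time behavior}
The subject of this paper is the Fokker-Planck equation on the half line
\begin{equation}\label{FP}
\pa_tc+\pa_x\big(b_{\theta(t)}c\big)=\pa_x^2(ac)\quad(x>0),\qquad c(0,t)=q_{\theta(t)}(0),
\end{equation}
whose drift and steady states are
\[
b_\theta=a(\theta W'-V'),\qquad q_\theta=a^{-1}e^{-V+\theta W}.
\]
It is closed by the conservation law
\begin{equation}\label{CL}
\theta(t)=\rho-M(t),\qquad M(t)=\int_0^\infty W(x)c(x,t)\,dx .
\end{equation}
Here $c$ is a density of clusters, $W$ is the mass of a cluster, $V$ is its surface energy, and $\theta$ is the supersaturation. Throughout, $\rho\in\R$, the functions $a,V,W$ are $C^2$ on $[0,\infty)$, $a,W,W'$ are positive, and $W(x)\to\infty$ as $x\to\infty$. A \emph{datum} is a non-negative function in $L^1_W=L^1(W\,dx)$. We write
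\[
A=aW'^2,\qquad L_\theta=a\pa_x^2+b_\theta\pa_x,\qquad \rho_s=\int_0^\infty Wq_0\,dx\in(0,\infty].
\]
Thus $A$ is the diffusion coefficient in the mass variable. For $\rho<\rho_s$ let $\theta_\eq$ be the negative root of $\theta+\int Wq_\theta=\rho$, and for $\rho\ge\rho_s$ let $\theta_\eq=0$.

The model is due to Conlon and Schlichting \cite{CS}, who assume that
\begin{enumerate}[(a)]
\item $a(|V''|+|W''|)+|a'|(|V'|+|W'|)+|a''|$ is bounded;
\item $\inf a>0$;
\item $|V'|+|(\log a)'|=o(W')$ and $|V''|+|(\log a)''|+|W''|=o(W'^2)$;
\item $C^{-1}\le A\le CW$;
\item $\rho_s<\infty$.
\end{enumerate}
By their main theorem \cite[Theorem 1.3]{CS}, every datum then has a unique global solution, and $\theta$ and $c(\cdot,t)$ are $C^1$ for $t>0$. Moreover, as $t\to\infty$,
\begin{equation}\label{conv}
c(\cdot,t)\to q_{\theta_\eq}\ \text{ locally uniformly on $[0,\infty)$, and in $L^1_W$ if $\rho\le\rho_s$.}
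\end{equation}
They point out that (d) has no direct physical meaning but is essential to their analysis of the long-time limit. Our aim is to find out what each conclusion really requires. We replace (a)--(e) by the following condition, which is an integrated form of part of (c).

\begin{assumption}\label{H}
The function $E=|V|+|\log a|+|\log W'|$ is $o(W)$ as $x\to\infty$.
\end{assumption}

This allows $V$ to have wells and barriers of any steepness, and $A$ to oscillate between very small and very large values. Solvability is decided by the quantity
\[
\tau_\vt(r,R)=\int_{x_r}^{x_R}s_\vt(x)\int_{x_r}^xq_\vt(\xi)\,d\xi\,dx,\qquad s_\vt=\frac1{aq_\vt},\quad x_r=W^{-1}(r).
\]
It is the mean time in which the diffusion generated by $L_\vt$, reflected at $x_r$, grows from mass $r$ to mass $R$. The flux, free energy and dissipation are
\[
J=b_\theta c-\pa_x(ac),\qquad \cG=\cS(c)+\frac{\theta^2}2,\qquad \cD=\int\frac{J^2}{ac},
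\]
where $\cS(c)=\int c\,(\log (c/q_0)-1)$. We shall see that $\cG$ is finite at positive times. Solutions are understood as in Definition~\ref{def:sol}, and we call a solution \emph{dissipative} if
\begin{equation}\label{EDI}
\cG(t_2)+\int_{t_1}^{t_2}\cD\,dt\le\cG(t_1)\qquad\text{for }0<t_1<t_2 .
\end{equation}

\begin{theorem}\label{thm:ex}
Under Assumption~\ref{H} the following statements about \eqref{FP}, \eqref{CL} are equivalent.
\begin{enumerate}[(i)]
\item For every $\rho>0$, every datum has a solution on some time interval.
\item For every $\rho$, every datum has a global dissipative solution.
\item For every $\vt>0$,
\begin{equation}\label{crit}
\liminf_{r\to\infty}\tau_\vt(r,Kr)>0\qquad\text{for some }K>1 .
\end{equation}
\end{enumerate}
They hold if $A\le CW$. If $|V'|+|a'/a|+|W''/W'|=o(W')$, they are equivalent to
\begin{equation}\label{crit2}
\liminf_{r\to\infty}\int_{r<W<Kr}\frac{dx}{aW'}>0\qquad\text{for some }K>1 .
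\end{equation}
\end{theorem}

\begin{theorem}\label{thm:conv}
Under Assumption~\ref{H}, every global dissipative solution of \eqref{FP}, \eqref{CL} satisfies $\theta(t)\to\theta_\eq$ and \eqref{conv}. If $A\le CW$, every solution is dissipative.
\end{theorem}

Further bounds on derivatives enter only in uniqueness and regularity.

\begin{theorem}\label{thm:uniq}
\begin{enumerate}[(i)]
\item Suppose that some $h\in C^2$ satisfies, for $\theta$ in bounded sets,
\begin{equation}\label{U}
W'\le h,\qquad aW'h\le CW,\qquad (ah'+b_\theta h)'\le Ch .
\end{equation}
Then \eqref{FP}, \eqref{CL} has at most one solution for each datum.
\item Suppose that Assumption~\ref{H} holds and $A+|L_0W|\le CW$. Then for every solution, $\theta$ is $C^1$ and $c(\cdot,t)\in C^1([0,\infty))$ for $t>0$.
\end{enumerate}
\end{theorem}

Conditions (a)--(e) imply all these hypotheses (Lemma~\ref{lem:CS}), so the three theorems contain the result of \cite{CS} recalled above.

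\subsection{Gelation (fast growth)}
If clusters can reach infinite size in finite time, part of the mass forms a condensate $g\ge0$. A condensate keeps the vapor at saturation, so we require $\theta+M+g=\rho$, $\theta\le0$ and $\theta g=0$. Equivalently, \eqref{CL} is replaced by
\begin{equation}\label{CLg}
\theta(t)=\min\{0,\rho-M(t)\},\qquad g(t)=(\rho-M(t))_+ .
\end{equation}

\begin{theorem}\label{thm:gel}
Let Assumption~\ref{H} hold, let $\tau_\vt(W(0),\infty)<\infty$ for all $\vt>0$, and suppose that
\begin{equation}\label{T0}
\int_x^\infty Wq_0\le CW(x)\int_x^\infty q_0<\infty\qquad\text{for }x\ge0 .
\end{equation}
\begin{enumerate}[(i)]
\item Every solution of \eqref{FP}, \eqref{CL} has $\theta\le0$, and hence satisfies \eqref{CLg}. If $\rho>\rho_s$, no such solution is global.
\item For every $\rho$, every datum has a global dissipative solution of \eqref{FP}, \eqref{CLg}. Each such solution satisfies $c(\cdot,t)\to q_{\theta_\eq}$ in $L^1_W$, even if $\rho>\rho_s$, and $g(t)\to(\rho-\rho_s)_+$.
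\item Suppose also that $W\in C^3$, that $(L_\theta W)'\le CW'$ for $\theta\le0$ in bounded sets, and that $A\le CW^p$ and $\int W^pq_0<\infty$ for some $p\ge1$. Then \eqref{FP}, \eqref{CLg} has only one solution for each datum.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $W=(1+x)^\kappa$, $a=(1+x)^\alpha$ and $V=(1+x)^\gamma$, with $0<\gamma<\kappa$ and $\alpha\in\R$.
\begin{enumerate}[(i)]
\item If $\alpha+\kappa\le2$, every datum has a unique global solution of \eqref{FP}, \eqref{CL}. It has the regularity of Theorem~\ref{thm:uniq}(ii) and satisfies \eqref{conv}.
\item If $\alpha+\kappa>2$, all conclusions of Theorem~\ref{thm:gel} hold. In particular \eqref{FP}, \eqref{CL} has no solution at all if $M(0)<\rho$.
\end{enumerate}
\end{corollary}

For comparison, the range treated in \cite{CS} is $\kappa\le2$, $\max\{2-2\kappa,0\}\le\alpha\le2-\kappa$.

\subsection{Optimality of the assumptions}
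For subcritical mass, Assumption~\ref{H} can be weakened to
\begin{equation}\label{H'}
E=O(W),\qquad \int q_\theta<\infty\ \text{ for all }\theta<0,
\end{equation}
and no weaker growth condition suffices. The bound on $aV''$ in (a) is likewise sharp for uniqueness.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be any function with $\omega(x)\to\infty$ as $x\to\infty$. The following holds for \eqref{FP}, \eqref{CL}.
\begin{enumerate}[(i)]
\item If \eqref{H'} holds, $A\le CW$ and $\rho<\rho_s$, then every datum has a global solution, and every global solution satisfies \eqref{conv}.
\item There are coefficients satisfying (a), (b), (d), (e) and $E\le\omega W$ for large $x$, and a datum, such that for every $\rho$ the solution is unique and global but does not converge in $L^1_W$.
\item There are coefficients satisfying (a)--(e), except that the boundedness of $aV''$ is replaced by $a|V''|\le\omega$ for large $x$, such that some datum has two global solutions with the same $\rho>0$.
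\end{enumerate}
\end{theorem}

\begin{remark}
We leave two questions open. One is whether \eqref{H'} suffices for convergence when $\rho\ge\rho_s$. The other is whether non-dissipative solutions can exist for irregular coefficients with $A/W$ unbounded.
\end{remark}

\subsection{Relation with work on the Becker-D\"oring model}
For the discrete model, Ball, Carr and Penrose \cite{BCP} proved existence for at most linear coagulation rates, and non-existence for certain data when the rates are superlinear. They also introduced the use of a weakly continuous free energy, which we follow in \S\ref{s:conv}, as does \cite{CS}. The identification of the limit for general data by Ball and Carr \cite{BC} and Slemrod \cite{Sl} uses a pointwise comparison between the coagulation and fragmentation rates, the discrete counterpart of a bound on $V'$. See \cite{HY} for a survey. Scholten \cite{Sch} has recently relaxed the classical assumptions by means of a dissipation estimate, in a study of two-component systems with at most linear rates. We know of no earlier exact criterion like \eqref{crit}, and no continuation past gelation, for either the discrete or the continuum model.

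We work with the tail $\int_x^\infty c$. Its discrete version was used for uniqueness, under one-sided conditions on the rates, by Lauren\c{c}ot and Mischler \cite{LM}. Maximum principles for tails appear in \cite{Ca,CEL}, where ratios of consecutive equilibrium coefficients are assumed to converge. We avoid such conditions by taking concave functions of exact eigenfunctions as supersolutions. The integral $\tau_\vt$ comes from Feller's boundary classification \cite{Fe}. The proof of Theorem~\ref{thm:gel}(iii) is in the spirit of Levin's bound \cite{Le} for Volterra equations with negative feedback.

Existence, regularity, convergence and uniqueness are treated in \S\S\ref{s:ex}--\ref{s:uniq}, and the counterexamples in \S\ref{s:counter}. The Appendix checks the hypotheses in concrete cases and proves Corollary~\ref{cor}.

\section{Existence and non-existence theorems}\label{s:ex}

We write both \eqref{CL} and \eqref{CLg} as $\theta=\Theta(\rho-M)$, where $\Theta(u)=u$ or $\Theta(u)=\min\{0,u\}$.

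\subsection{Notion of solutions and the tail equation}

\begin{definition}\label{def:sol}
Let $\theta\in C([0,T])$. Functions $0\le c(\cdot,t)\in L^1_W$ solve \eqref{FP} if $t\mapsto\int\varphi c$ is continuous on $[0,T]$ for every continuous $\varphi=O(W)$, and
\[
\frac{d}{dt}\int\varphi c=\int (L_{\theta(t)}\varphi)\,c+\varphi'(0)a(0)q_{\theta(t)}(0)
\]
for every $\varphi\in C^2$ which vanishes at $0$ and is constant near infinity.
\end{definition}

Admitting test functions which are constant near infinity excludes a flux of clusters through infinity. Under (a)--(e) this is automatic (Lemma~\ref{lem:CS}). By Dini's theorem,
\begin{equation}\label{dini}
\lim_{R\to\infty}\ \sup_{t\le T}\int_R^\infty Wc=0 .
\end{equation}
Let $N(x,t)=\int_x^\infty c$. With the notation $\ms f=W(0)f(0)+\int W'f$ we have $M=\ms N$, and
\begin{equation}\label{tail}
\pa_tN=J=\cA_{\theta(t)}N,\qquad \pa_xN(0,t)=-q_{\theta(t)}(0),
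\end{equation}
where
\[
\cA_\theta f=(af')'-b_\theta f'=\frac1{s_\theta}\Big(\frac{f'}{q_\theta}\Big)' .
\]

On bounded intervals these equations are uniformly parabolic with continuous coefficients. Testing with a cut-off solution of the adjoint problem represents $c$ locally through a Dirichlet Green's function. We use the following classical consequences of the Gaussian, H\"older and $W^{2,1}_p$ estimates; see \cite[Chapters III, IV]{LSU} and \cite[Chapters IV, VI, VII]{Li}. The constants depend on $\sup|\theta|$, on $\sup M$ and on local bounds for the coefficients.
\begin{enumerate}[(L1)]
\item For $t>0$ the function $c$ is positive, continuous up to $x=0$, and takes its boundary value. On bounded sets $c\le C(1+t^{-1/2})$. Locally in $x,t>0$ it is bounded in every $W^{2,1}_p$, $p<\infty$, so $c$ and $\pa_xc$ are H\"older continuous there. The modulus of continuity of $c$ up to $x=0$ depends in addition only on that of $\theta$. The modulus of continuity of $N$ on $[0,R]\times[0,T]$ depends in addition only on the datum.
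\item Let $t\ge t_0>0$. If $\theta\in C^{1/2}$, then $|c(x,t)-c(0,t)|+x|\pa_xc(x,t)|=O(x^{3/4})$ as $x\to0$, locally uniformly in $t$. If $\theta\in C^{7/8}$, then $\pa_xc$ is continuous up to $x=0$.
\item Let $\pa_t\nu=\cA_{\theta(t)}\nu+F$ on $(0,1)$, with $\pa_x\nu(0,t)=-\beta(t)$ and $\nu(\cdot,0)=0$. With norms taken in $L^1(0,1)$, we have for $t\le1$
\[
|\nu(0,t)|\le C\sqrt t\,\sup_{s\le t}\big(|\beta|+\|F\|+\|\nu\|\big).
\]
If $F=\beta=0$, then $|\pa_t\nu(0,t)|\le C\sup_{s\le t}\|\nu\|$. This is the boundary gradient estimate for $\pa_x\nu$, which solves a homogeneous Dirichlet problem.
\end{enumerate}

Thus \eqref{tail} holds classically for $t>0$. Since $N\le M/W$ vanishes at infinity and $\cA_\theta$ has no term of order zero, the maximum principle applies to $N$ without any growth condition on the coefficients. In particular, for given $\theta$ the problem \eqref{FP} has at most one solution. Moreover
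\begin{equation}\label{mono}
\cA_\theta N-\cA_\vt N=(\theta-\vt)\,aW'c .
\end{equation}
Hence $N$ is a subsolution of \eqref{tail} with constant parameter $\vt$ while $\theta\le\vt$, and a supersolution while $\theta\ge\vt$.

\subsection{A priori estimates and global existence}
A \emph{barrier at level $\vt$ with rate $\lambda\ge0$} is a $C^2$ function $\psi$ such that
\[
\psi>0,\qquad\psi'<0,\qquad\cA_\vt\psi\le\lambda\psi,\qquad\int_x^\infty W'\psi\le CW(x)\psi(x).
\]

\begin{lemma}\label{lem:upper}
Let $\psi$ be such a barrier and let $\theta\le\vt$ on $[t_0,T]$. Then on this interval $N(x,t)\le e^{\lambda(t-t_0)}\bar N(x)$, where
\[
\bar N(x)=\frac{q_\vt(0)}{|\psi'(0)|}\psi(x)+\int_0^\infty\frac{2\psi(x)}{\psi(x)+\psi(\xi)}\,c(\xi,t_0)\,d\xi
\]
satisfies $\ms{\bar N}\le C(1+M(t_0))$.
\end{lemma}

\begin{proof}
We have $\bar N=\Phi(\psi)$ with $\Phi$ increasing and concave, and $\Phi(0+)=0$. Therefore
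\[
\cA_\vt\bar N=\Phi'(\psi)\cA_\vt\psi+a\Phi''(\psi)\psi'^2\le\lambda\psi\Phi'(\psi)\le\lambda\bar N .
\]
Also $\bar N'(0)\le-q_\vt(0)$. The fraction in the integral is at least $1$ for $x\le\xi$, so $\bar N\ge N(\cdot,t_0)$, and the maximum principle gives the first claim. The fraction is at most $2\min\{1,\psi(x)/\psi(\xi)\}$, and $\ms\cdot$ of this function of $x$ is at most $CW(\xi)$.
\end{proof}

Since $\int_R^\infty Wc=W(R)N(R)+\int_R^\infty W'N$, a barrier with rate $0$ makes the mass tight uniformly in time, as long as $\theta\le\vt$.

\begin{lemma}\label{lem:barrier}
There is a barrier with rate $0$ at every level $\vt<0$ if \eqref{H'} holds, and at level $0$ if \eqref{T0} holds. There is a barrier at every level $\vt$ for which \eqref{crit} holds.
\end{lemma}

\begin{proof}
In the first two cases take $\psi=\int_x^\infty q_\vt$, so that $\cA_\vt\psi=0$. For $\vt=0$ the integral condition follows from \eqref{T0}. For $\vt<0$, \eqref{H'} gives $\psi\le e^{\vt W/2}\int q_{\vt/2}$. It also gives $\psi\ge e^{-CW}$, by integration over a unit interval of the variable $W$. Splitting the integral where $W=KW(x)$, with $K$ large, we find
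\[
\int_x^\infty W'\psi\le KW(x)\psi(x)+Ce^{\vt KW(x)/2}\le C'W(x)\psi(x).
\]

Now assume \eqref{crit}. By continuity, $\tau_\vt(r,Kr)\ge\eps>0$ for all $r\ge W(0)$. Let $\lambda=K^2/\eps$. The solutions of $\cA_\vt\psi=\lambda\psi$ on $[0,k]$ with $\psi(0)=1$, $\psi(k)=0$ decrease in $x$ and increase in $k$. Their limit $\psi$ is a positive solution on $[0,\infty)$. The function $\psi'/q_\vt$ is non-positive and has derivative $\lambda s_\vt\psi$. Hence $\psi'<0$, and $-\psi'(\xi)\ge\lambda q_\vt(\xi)\psi(x_{Kr})\int_\xi^{x_{Kr}}s_\vt$ for $\xi<x_{Kr}$. Integration over $[x_r,x_{Kr}]$ gives
\[
\psi(x_r)\ge\big(1+\lambda\tau_\vt(r,Kr)\big)\psi(x_{Kr})\ge K^2\psi(x_{Kr}).
\]
Thus $\psi(\xi)\le K^2\psi(x)W(x)^2/W(\xi)^2$ for $\xi\ge x$, which implies the integral condition.
\end{proof}

\begin{proposition}\label{prop:ex}
If there is a barrier at some level $\vt\ge\Theta(\rho)$, then every datum has a global solution of \eqref{FP} with $\theta=\Theta(\rho-M)$.
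\end{proposition}

\begin{proof}
We begin with a compactness property. Let $c^k$ solve \eqref{FP} on $[0,T]$ with a fixed datum and uniformly bounded functions $\theta^k\le\vt$. By (L1), along a subsequence $N^k$ converges locally uniformly in $x,t\ge0$, and $c^k,\pa_xc^k$ converge locally uniformly in $x,t>0$. By the domination in Lemma~\ref{lem:upper}, $M^k$ converges uniformly to the mass of the limit. If $\theta^k\to\theta$ uniformly, the limit solves \eqref{FP}. The same holds if $c^k$ solves the problem on $[0,k]$ with zero flux at $k$, so that $N^k(k,t)=0$. It also holds if the coefficients are changed on $(k,\infty)$, provided $\psi$ remains a barrier with the same rate.

Exhaustion by the intervals $[0,k]$ shows that \eqref{FP} is solvable for each continuous $\theta\le\vt$. Let $M_\theta$ be the mass of the solution, and set $\cB\theta=\Theta(\rho-M_\theta)$. By the compactness property and linear uniqueness, $\cB$ is compact and continuous on bounded subsets of $\{\theta\in C([0,T]):\theta\le\vt\}$. It takes values in the set where $\Theta(\rho-e^{\lambda T}\ms{\bar N})\le\theta\le\vt$. Schauder's theorem gives a fixed point. We then repeat the construction on $[T,2T]$, and so on.
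\end{proof}

\subsection{Lower bounds and non-existence}
In this subsection Assumption~\ref{H} holds and $\vt>0$. The function $m(x)=\int_0^xq_\vt$ satisfies $\cA_\vt m=0$ and $\log m(x_r)=\vt r+o(r)$. Hence
\begin{equation}\label{m}
m(x_r)\to\infty,\qquad m(x_r)/m(x_{2r})\to0\qquad\text{as }r\to\infty .
\end{equation}

\begin{lemma}\label{lem:lower}
Suppose that $\theta(t)\ge\vt$ and $N(x_r,t)\ge\nu\ge0$ on $[t_0,t_0+T]$. Then
\[
N(x,t_0+T)\ge\nu\Big(1-\frac{\tau_\vt(r,R)}T-\frac{m(x)}{m(x_R)}\Big)\qquad\text{for }x_r\le x\le x_R .
\]
\end{lemma}

\begin{proof}
The function $\sigma(x)=\int_{x_r}^xq_\vt(\xi)\int_\xi^{x_R}s_\vt\,d\xi$ satisfies $\cA_\vt\sigma=-1$ and $0\le\sigma\le\tau_\vt(r,R)$. So $Z=\nu\big((t-t_0-\sigma)/T-m/m(x_R)\big)$ solves $\pa_tZ=\cA_\vt Z$. It is at most $\nu$ at $x_r$, and non-positive at $x_R$ and at $t=t_0$. Hence $Z\le N$.
\end{proof}

\begin{proposition}\label{prop:nonex}
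If \eqref{crit} fails for some $\vt\in(0,\rho)$, there is a datum for which \eqref{FP}, \eqref{CL} has no solution on any time interval.
\end{proposition}

\begin{proof}
Choose $r_n\to\infty$ with $\tau_\vt(r_n,2^nr_n)\to0$. Let the datum be a sum of non-negative functions, the $n$th supported in $\{2r_n<W<3r_n\}$ and of integral $\delta2^{-n}/r_n$. For small $\delta>0$ its mass is less than $\rho-\vt$. A solution would therefore have $\theta\ge\vt$ on some interval $[0,T]$.

Let $\nu_n=\delta2^{-n}/r_n$. For large $n$ we have $\nu_n\le m(x_{2r_n})$. Then the stationary solution $\nu_n(1-m/m(x_{2r_n}))$ has slope at least $-q_\vt(0)$ at $0$, so it stays below $N$ on $[0,x_{2r_n}]\times[0,T]$. By \eqref{m}, $N(x_{r_n},t)\ge\nu_n/2$ on $[0,T]$ for large $n$. Lemma~\ref{lem:lower} with $R=2^nr_n$ now gives $N(x_{R/2},T)\ge\nu_n/4$. Thus the mass beyond $x_{R/2}$ is at least $\delta/8$ for all large $n$, which contradicts $M(T)<\infty$.
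\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gel}(i)]
If $\theta$ is positive somewhere, then $\theta\ge\vt>0$ on an interval $[t_0,t_0+T]$ with $t_0>0$. Fix $r$ with $\tau_\vt(r,\infty)\le T/2$. By (L1), $N(x_r,t)\ge\nu>0$ on that interval. Letting $R\to\infty$ in Lemma~\ref{lem:lower} gives $N(x,t_0+T)\ge\nu/2$ for all large $x$, which is impossible. Hence $\theta\le0$.

Suppose that the solution is global. Lemma~\ref{lem:upper} with $\psi=\int_x^\infty q_0$ gives $N\le\bar N$ for all times. On $[0,R]$ let $f(x)=1+\int_x^Rq_0(\xi)\int_0^\xi s_0\,d\xi$, so that $\cA_0f=-1\le-f/f(0)$ and $f'(0)=0$. By the maximum principle,
\[
N(x,t)\le\psi(x)+\bar N(R)+\bar N(0)e^{-t/f(0)}f(x)\qquad\text{for }x\le R .
\]
Hence $\limsup_{t\to\infty}N\le\psi$, and by domination $\limsup M\le\ms\psi=\rho_s$. Since $M=\rho-\theta\ge\rho$, we conclude that $\rho\le\rho_s$.
\end{proof}

\section{Regularity and the free energy}\label{s:reg}

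\subsection{Plan and results}
We first show that the entropy becomes finite at once, with control of its tail. Next we prove the energy identity when $A\le CW$. Dissipative solutions for general $A$ are then obtained by slowing down the large clusters. We write $u=\log(c/q_0)$.

\begin{lemma}\label{lem:smooth}
Let \eqref{H'} hold and let $c$ solve \eqref{FP} with $|\theta|+M\le\Lambda$. There are $\sigma>0$ and $C=C(\sigma,\Lambda)$ such that
\begin{equation}\label{L2}
\int\frac{c(x,t)^2}{q_\sigma(x)}\,dx\le C\Big(1+\frac1t\Big),\qquad \cS(c(\cdot,t))\le C\log\Big(2+\frac1t\Big).
\end{equation}
Under Assumption~\ref{H} every $\sigma>0$ is admissible, and for $t_0>0$
\begin{equation}\label{Stail}
\lim_{R\to\infty}\ \sup_{t\ge t_0}\int_R^\infty c\,(1+|u|)=0,
\end{equation}
uniformly over all such solutions.
\end{lemma}

In the other direction, $c\log(c/q_{-1})-c\ge-q_{-1}$ gives
\begin{equation}\label{Slow}
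\cS(c)\ge-\textstyle\int q_{-1}-M .
\end{equation}

\begin{proposition}\label{prop:EDI}
Let \eqref{H'} hold and let $A\le CW$. Every solution with $\theta=\Theta(\rho-M)$ satisfies \eqref{EDI} with equality. On time intervals of length at most $1$ in $\{t\ge t_0\}$, the $C^{1/2}$ norm of $\theta$ is bounded in terms of $t_0>0$ and $\sup M$.
\end{proposition}

\begin{proposition}\label{prop:diss}
Under Assumption~\ref{H}, the solution in Proposition~\ref{prop:ex} can be chosen dissipative.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Lemma~\ref{lem:barrier} and Proposition~\ref{prop:diss} show that (iii) implies (ii). Clearly (ii) implies (i), and (i) implies (iii) by Proposition~\ref{prop:nonex}. The last two assertions follow from Lemma~\ref{lem:tau}.
\end{proof}

\subsection{Parabolic smoothing}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We use Nash's argument \cite{Na} and keep track of the constants. In the variable $y=W(x)$, the function $f=c/q_0$ solves
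\[
Q\pa_tf=\pa_y\big(B(\pa_yf-\theta f)\big),\qquad Q=q_0/W',\quad B=e^{-V}W' .
\]
Let $I=[r-1,r+2]$ with $r>W(0)+1$, and let $\Gamma=\exp\max_IE$. Then $\Gamma^{-1}\le Q,B\le\Gamma$ on $I$, and $\|f\|_{L^1(I)}\le C\Gamma$. Take a cut-off $\zeta$ supported in $I$ and equal to $1$ on $[r,r+1]$. Set $v=\zeta^3f$ and $H=\int Qv^2dy$. Since $\|v\|_\infty\le C\|\pa_yv\|_2$,
\[
\Gamma^{-1}H\le\int\zeta^4f^2\,dy\le\|v\|_\infty\|f\|_{L^1(I)}\le C\Gamma\|\pa_yv\|_2 .
\]
Testing the equation with $\zeta^6f$ therefore gives
\[
H'\le-\frac{\|\pa_yv\|_2^2}{\Gamma}+C\Gamma\int\zeta^4f^2\,dy\le-\frac{\|\pa_yv\|_2^2}{2\Gamma}+C\Gamma^5\le-\frac{H^2}{C\Gamma^5}+C\Gamma^5 .
\]
Hence $H\le C\Gamma^5(1+1/t)$. Now $\log\Gamma$ is $O(r)$, and it is $o(r)$ under Assumption~\ref{H}. Multiplying by $e^{-\sigma r}$, summing over integers $r$, and using (L1) near $x=0$, we obtain the first bound in \eqref{L2}. The second follows from $u\le\sigma W+\log\ell+c/(\ell q_\sigma)$ with $\ell=2+1/t$.

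We have $|u|\le\sigma W+\log_+(c/q_\sigma)+\log_+(q_{-\sigma}/c)$, and $(\log_+z)^j\le z$ for $j=1,2$. Thus
\begin{equation}\label{cu}
c|u|^j\le3\big((\sigma W)^jc+c^2/q_\sigma+q_{-\sigma}\big),\qquad j=1,2 .
\end{equation}
If $\sigma/2$ is admissible in \eqref{L2}, the integrals over $(R,\infty)$ of the last two terms tend to $0$ uniformly in $t\ge t_0$. Since $\int_R^\infty c\le\Lambda/W(R)$, the limit in \eqref{Stail} is at most $3\sigma\Lambda$. Under Assumption~\ref{H} we may let $\sigma\to0$.
\end{proof}

\subsection{The energy identity and boundary regularity}

\begin{proof}[Proof of Proposition~\ref{prop:EDI}]
We work on an interval $[t_1,t_2]$ of length at most $1$, with $t_1\ge t_0$. Let $\zeta$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\zeta_R=\zeta(W/R)$. Since $A\le CW$, we have $a\zeta_R'^2\le CW^{-1}\mathbf 1_{W\ge R}$. By \eqref{cu} and \eqref{dini}, $\int a\zeta_R'^2u^2c$ is bounded and tends to $0$ as $R\to\infty$, uniformly on $[t_1,t_2]$.

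From $\pa_xu=\theta W'-J/(ac)$ we obtain, for $\eps>0$ and a cut-off $\xi$ with bounded support,
\begin{equation}\label{loc}
\frac d{dt}\int_\eps^\infty\xi^2c(u-1)=(\xi^2uJ)\big|_{x=\eps}+\int_\eps^\infty\Big(-\xi^2\frac{J^2}{ac}+\theta\xi^2W'J+2\xi\xi'uJ\Big).
\end{equation}

\emph{Step 1: H\"older continuity of $\theta$.} Let $\xi$ vanish on $[0,\frac12]$ and equal $\zeta_R$ on $[1,\infty)$, and let $\eps<\frac12$. The right side of \eqref{loc} is at most
\[
-\frac12\int\xi^2\frac{J^2}{ac}+\theta^2\int Ac+4\int a\xi'^2u^2c .
\]
Letting $R\to\infty$ gives $\int_{t_1}^{t_2}\int_1^\infty J^2/(ac)\le C$. By the Cauchy-Schwarz inequality, $\int_1^\infty W'|J|$ is bounded in $L^2(t_1,t_2)$. So $\int_1^\infty W'N$ is $C^{1/2}$ in time.

For $x\le1$ and $0<h\le1$, let $\chi$ be a smooth probability density on $[x,x+\sqrt h]$ with $\|\chi'\|_1\le Ch^{-1/2}$. As $c$ is locally bounded,
\[
\Big|N(x,t)-\int\chi N\Big|\le C\sqrt h,\qquad\Big|\frac d{dt}\int\chi N\Big|=\Big|\int(\chi b_\theta+\chi'a)c\Big|\le\frac C{\sqrt h}.
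\]
Hence $|N(x,t+h)-N(x,t)|\le C\sqrt h$. It follows that $M=\ms N$ and $\theta$ are $C^{1/2}$, with the stated uniformity.

\emph{Step 2: the identity.} Let $\cS_\eps,\cD_\eps,M_\eps$ be the integrals defining $\cS,\cD,M$, restricted to $x>\eps$. Set $\theta_\eps=\Theta(\rho-M_\eps)$. Then
\[
M_\eps'=(WJ)\big|_{x=\eps}+\int_\eps^\infty W'J,\qquad \frac d{dt}\frac{\theta_\eps^2}2=-\theta_\eps M_\eps' .
\]
Taking $\xi=\zeta_R$ in \eqref{loc} and letting $R\to\infty$, we find
\[
\frac d{dt}\Big(\cS_\eps+\frac{\theta_\eps^2}2\Big)+\cD_\eps=\Big(J\log\frac c{q_\theta}\Big)\Big|_{x=\eps}+(\theta-\theta_\eps)M_\eps' .
\]
By Step 1 and (L2), at $x=\eps$ we have $J=O(\eps^{-1/4})$ and $\log(c/q_\theta)=O(\eps^{3/4})$. Also $\theta-\theta_\eps=O(\eps)$. So the right side tends to $0$ in $L^1(t_1,t_2)$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}(ii)]
Integration by parts with the cut-off $\zeta_R$ gives
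\[
\int_1^\infty W'J=(aW'c)\big|_{x=1}+\int_1^\infty c\,L_\theta W
\]
for almost every $t$, and the right side is continuous in $t>0$. Hence $\int_1^\infty W'N$ is $C^1$. By Step 1 above and (L2), $|\pa_tN|\le Cx^{-1/4}$ for $x\le1$, and $|c(x,t+h)-c(x,t)|\le Ch^{3/8}$ for $x\le\sqrt h$. The first bound gives $|N(x,t+h)-N(x,t)|\le Ch^{7/8}$ for $\sqrt h\le x\le1$, and the second extends this to $x\le\sqrt h$. So $\theta$ is locally $C^{7/8}$. By (L2) again, $\pa_xc$ and $J=\pa_tN$ are continuous up to $x=0$. Thus $M=\ms N$ is $C^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diss}]
Choose $\chi_k\in C^2$ with $\chi_k=1$ on $[0,k]$, $\frac12(1+A)^{-1}\le\chi_k\le1$, and $\chi_kA$ bounded. Replace $a,V$ by $\chi_ka$ and $V-\log\chi_k$. This leaves $q_\theta$ unchanged and multiplies $A$ and $\cA_\theta$ by $\chi_k$, so barriers are preserved. The new function $E$ is at most $C(1+E)$, so Lemma~\ref{lem:smooth} holds uniformly in $k$.

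By Propositions~\ref{prop:ex} and~\ref{prop:EDI}, the modified problems have global dissipative solutions. By Lemma~\ref{lem:upper} and the compactness property in the proof of Proposition~\ref{prop:ex}, a subsequence converges to a solution of the original problem. For each $t>0$ the free energies converge, by (L1) and \eqref{Stail}. Fatou's lemma then gives \eqref{EDI}.
\end{proof}

\section{Convergence to equilibrium}\label{s:conv}

\subsection{Limit points are steady states}
Let \eqref{H'} hold and consider a global dissipative solution. By \eqref{EDI}, \eqref{Slow} and $\theta^2\ge(M-\rho)_+^2$, the functions $M$ and $\theta$ are bounded. So $\cG$ decreases to a finite limit $\cG_\infty$, and $\int_1^\infty\cD\,dt<\infty$.

\begin{lemma}\label{lem:limit}
Let $t_n\to\infty$. After passing to a subsequence, there are times $t_n'$ and a number $\vt$ with $t_n'-t_n\to0$ and $\theta(t_n')\to\vt$, such that $c(\cdot,t_n)$ and $c(\cdot,t_n')$ converge to $q_\vt$ pointwise in $x>0$ and boundedly on bounded sets.
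\end{lemma}

\begin{proof}
As $\cD$ is integrable, we can choose $t_n'$ with $t_n'-t_n\to0$ and $\cD(t_n')\to0$, and then a subsequence along which $\theta(t_n')$ converges. We have $\cD=4\int s_\theta^{-1}|\pa_x\sqrt{c/q_\theta}|^2$. With the boundary condition this gives
\[
\Big|\sqrt{c/q_\theta}\,(x)-1\Big|^2\le\frac{\cD}4\int_0^xs_\theta .
\]
This proves the claim for $t_n'$. The uniform estimates in (L1) transfer it to $t_n$.
\end{proof}

\subsection{Selection of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:conv} and Theorem~\ref{thm:gel}(ii)]
The last sentence of Theorem~\ref{thm:conv} is Proposition~\ref{prop:EDI}. Existence in Theorem~\ref{thm:gel}(ii) follows from Lemma~\ref{lem:barrier} and Proposition~\ref{prop:diss}. It remains to prove convergence.

Take any $t_n\to\infty$ and apply Lemma~\ref{lem:limit}. By Fatou's lemma $\int Wq_\vt<\infty$, so Assumption~\ref{H} forces $\vt\le0$. By \eqref{Stail}, the entropy tends to $\cS(q_\vt)$ along both $t_n'$ and $t_n$. Hence
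\[
\cG_\infty=\cS(q_\vt)+\vt^2/2,\qquad\theta(t_n)^2\to\vt^2 .
\]
The function $\vt\mapsto\cS(q_\vt)+\vt^2/2$ has derivative $\vt(1+\int W^2q_\vt)<0$ for $\vt<0$, and it is continuous up to $0$ if $\rho_s<\infty$. So $\vt$ does not depend on the sequence, and $\theta(t)^2\to\vt^2$. Since $\theta$ is continuous and $\theta(t_n')\to\vt$, we get $\theta(t)\to\vt$. In particular $\theta$ is uniformly continuous, and by (L1), $c(\cdot,t)\to q_\vt$ locally uniformly on $[0,\infty)$.

Suppose that $\vt<0$. Then eventually $\theta\le\vt/2$, and Lemmas~\ref{lem:upper} and~\ref{lem:barrier} show that the mass is tight. So the convergence holds in $L^1_W$, and $\vt+\int Wq_\vt=\rho$. This means that $\rho<\rho_s$ and $\vt=\theta_\eq$.

Suppose that $\vt=0$. Since $M\le\rho-\theta$, Fatou's lemma gives $\rho_s\le\rho$, so again $\vt=\theta_\eq$. Under \eqref{CL} with $\rho=\rho_s$ we have $M\to\int Wq_0$, and Scheff\'e's lemma gives convergence in $L^1_W$. Under \eqref{CLg} and \eqref{T0}, the barrier at level $0$ gives tightness, and hence convergence in $L^1_W$, for every $\rho$. The limit of $g=\rho-\theta-M$ follows.
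\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Existence follows from Lemmas~\ref{lem:tau} and~\ref{lem:barrier} and Proposition~\ref{prop:ex}. By Proposition~\ref{prop:EDI}, every global solution is dissipative and $\theta$ is uniformly continuous. Thus in Lemma~\ref{lem:limit} also $\theta(t_n)\to\vt$. Fatou's lemma gives $\vt+\int Wq_\vt\le\rho$, that is, $\vt\le\theta_\eq<0$. Hence $\limsup\theta<0$, and the mass is tight by Lemmas~\ref{lem:upper} and~\ref{lem:barrier}. So equality holds in Fatou's lemma, every limit point $\vt$ equals $\theta_\eq$, and \eqref{conv} follows as before.
\end{proof}

\section{Uniqueness theorems}\label{s:uniq}

\subsection{The equation for the difference and proof of Theorem~\ref{thm:uniq}(i)}
Let $(c,\theta)$ and $(\tilde c,\tilde\theta)$ be solutions with the same $\rho$. Set $n=N-\tilde N$ and $\phi=\theta-\tilde\theta$. For either choice of $\Theta$,
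\begin{equation}\label{sign}
\phi\ \text{ lies between }0\text{ and }-\ms n .
\end{equation}
For $R\ge3$ consider on $(0,R)$ the problem
\begin{equation}\label{aux}
\pa_t\nu=\cA_{\theta(t)}\nu+F,\qquad\pa_x\nu(0,t)=-\beta(t),\qquad\nu(R,t)=0,
\end{equation}
and extend $\nu$ by zero. We call $(\nu(\cdot,0),F,\beta)$ its input. By \eqref{tail} and \eqref{mono}, $n$ satisfies the first two equations with the input
\[
\big(n(\cdot,0),\ \phi\,aW'\tilde c,\ \mu\phi\big),\qquad\mu=W(0)\int_0^1q_{\tilde\theta+s\phi}(0)\,ds>0 .
\]
Let $n_R$ solve \eqref{aux} with this input. On $[0,R]\times[0,T]$ the maximum principle gives $|n-n_R|\le\sup_{t\le T}|n(R,t)|$. So by \eqref{dini},
\begin{equation}\label{trunc}
\lim_{R\to\infty}\ \sup_{t\le T}|\ms{n-n_R}|=0 .
\end{equation}

\begin{lemma}\label{lem:resp}
Let $h\ge W'$ satisfy $(ah'+b_{\theta(t)}h)'\le Ch$, and let $\nu$ solve \eqref{aux} with non-negative input. Then
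\begin{equation}\label{resp}
\frac d{dt}\int h\nu\le C\Big(\int h\nu+\nu(0,t)+\beta\Big)+\int hF .
\end{equation}
If $\nu(\cdot,0)=0$ and $T$ is small, then $\sup_{t\le T}\ms\nu\le C\sqrt T\sup_{t\le T}(\beta+\int hF)$. The constants do not depend on $R$.
\end{lemma}

\begin{proof}
We have $\nu\ge0$. Two integrations by parts give \eqref{resp}, since the boundary term $ah\,\pa_x\nu$ at $R$ is non-positive. Let $I,\nu_0,B$ be the suprema over $[0,T]$ of $\int h\nu$, $\nu(0,t)$ and $\beta+\int hF$. Then $I\le CT(I+\nu_0+B)$ by \eqref{resp}, and $\nu_0\le C\sqrt T(B+I)$ by (L3). For small $T$ this gives $I+\nu_0\le C\sqrt TB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}(i)]
If the data agree, $|n_R|$ is at most the solution with input $(0,|\phi|aW'\tilde c,\mu|\phi|)$. Since $aW'h\le CW$, Lemma~\ref{lem:resp} together with \eqref{sign} and \eqref{trunc} gives $\sup_{t\le T}|\phi|\le C\sqrt T\sup_{t\le T}|\phi|$. So $\phi=0$ for a short time, and then $c=\tilde c$. The argument can be iterated on any compact time interval.
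\end{proof}

\subsection{Uniqueness in the presence of a condensate}
When $A/W$ is unbounded, the factor $\int A\tilde c$ which multiplies $\phi$ in \eqref{resp} is not controlled by the mass. We use the sign in \eqref{sign} to obtain a stability estimate in which this factor does not appear.

\begin{proof}[Proof of Theorem~\ref{thm:gel}(iii)]
\emph{Step 1: a comparison solution.} Let $c$ be any solution. For $k\ge3$, move the part of its datum lying beyond $k$ into $(k-1,k)$, keeping the integral fixed. Let $\tilde c$ be a dissipative solution with the new datum. Then $n(\cdot,0)=0$ on $[0,2]$, and $\int W'|n(\cdot,0)|\to0$ as $k\to\infty$.

Lemma~\ref{lem:upper} at level $0$ bounds $M$ and $\tilde M$, and hence $\theta$ and $\tilde\theta$, uniformly in $t$ and $k$. It also gives $\tilde N\le C_k\int_x^\infty q_0$. Therefore
\[
K_k:=\sup_t\int A\tilde c\le CC_k\int W^pq_0<\infty .
\]
Let $\ell(t)=1+\|\pa_x\tilde c(\cdot,t)\|_{L^1(0,2)}$, so that $\ell\le C(1+\tilde\cD^{1/2})$. By \eqref{EDI}, \eqref{L2} and \eqref{Slow}, $\int_t^1\tilde\cD\le C\log(2+1/t)$. The Cauchy-Schwarz inequality on dyadic intervals gives $\int_0^1\ell\,dt\le C$, uniformly in $k$.

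\emph{Step 2: splitting by sign.} Let $\chi$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\Sigma=-\phi\,\pa_x(\chi aW'\tilde c)$ and fix $\eta>0$. By linearity $n_R=\nu^+-\nu^-+p^+-p^-+\nu^0$, where the five terms solve \eqref{aux} with the inputs
\begin{align*}
\nu^\pm&:\quad\big(n(\cdot,0)_\pm,\ \phi_\pm(1-\chi)aW'\tilde c,\ 0\big),\\
p^\pm&:\quad\big(0,\ \textstyle\int_x^\infty\Sigma_\pm,\ \mu(\pm\phi-\eta)_+\big),\\
\nu^0&:\quad\big(0,\ 0,\ \mu\max\{-\eta,\min\{\phi,\eta\}\}\big).
\end{align*}
Lemma~\ref{lem:resp} applies with $h=W'$. It gives $T\in(0,1]$, independent of $k,\eta,R$, such that $|\ms{\nu^0}|\le\eta/4$ on $[0,T]$. The functions $P^\pm=\ms{\nu^\pm+p^\pm}$ are continuous and non-negative. By \eqref{trunc} we can fix $R$ so that
\begin{equation}\label{P}
|\ms n-(P^+-P^-)|\le\eta/2\qquad\text{on }[0,T].
\end{equation}
Let $Z(t)=\sup_{s\le t}\max\{P^+(s),P^-(s)\}$. By \eqref{sign}, $|\phi|\le Z+\eta$.

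\emph{Step 3: the larger of $P^\pm$ grows slowly.} On the open set of times where $P^+>P^--\eta/2$, \eqref{P} and \eqref{sign} give $\phi\le\eta$. There \eqref{resp} and the second part of (L3) yield
\[
\frac d{dt}\ms{\nu^+}\le CZ+K_k\eta .
\]
The function $\pi=-\pa_xp^+$ solves the Fokker-Planck equation with source $\Sigma_+$, boundary value $\mu(\phi-\eta)_+$ at $0$, and zero flux at $R$. So $\pi\ge0$ and $\ms{p^+}=\int W\pi$. On the set of times in question the boundary value vanishes. Integration by parts then produces non-positive boundary terms, and
\[
\frac d{dt}\ms{p^+}\le\int\pi L_\theta W+\int W\Sigma_+\le C\ell\,(Z+\eta).
\]
Here we used $L_\theta W\le CW$, which follows by integrating $(L_\theta W)'\le CW'$.

The same bounds hold for $P^-$ where $P^->P^+-\eta/2$. Thus, near any given time, each of $P^\pm$ which attains the maximum at that time grows at rate at most $C\ell(Z+\eta)+K_k\eta$. Consequently
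\[
Z(t)\le Z(0)+\int_0^t\big(C\ell\,(Z+\eta)+K_k\eta\big)\,ds .
\]
We apply Gronwall's lemma and let $\eta\to0$. The result is
\[
\sup_{t\le T}|\theta-\tilde\theta|\le C\int W'|n(\cdot,0)|,
\]
with $C$ independent of $k$. Hence on $[0,T]$ the function $\theta$ is the limit of $\tilde\theta$ as $k\to\infty$, and this limit does not depend on the solution $c$. As $T$ depends only on $\sup M$, we can iterate.
\end{proof}

\section{Two counterexamples}\label{s:counter}

In both examples $W=y$, where $y=1+x$.

\subsection{Failure of convergence: proof of Theorem~\ref{thm:sharp}(ii)}
We place clusters at the top of long downhill slopes of $V$. For $n\ge2$ choose $0\le v_n\in C_c^\infty((\frac12,\infty))$ with $v_n'=-n$ on $[1,2^n]$. Let
\[
a=1,\qquad V=\sqrt y+\sum_nY_nv_n(y/Y_n).
\]
Take $Y_n\ge\max\{8^n,\|v_n''\|_\infty\}$ so large that the terms of the sum have disjoint supports and $V\le\omega W$ for large $x$. Then $V''$ is bounded, and (a), (b), (d), (e) hold. The function $y^{-2}$ is a barrier at every level, and \eqref{U} holds with $h=1$. So every datum has a unique global solution.

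Let the datum be a sum of non-negative functions, the $n$th supported in $\{2Y_n<y<3Y_n\}$ and of integral $2^{-n}/Y_n$. Suppose that the solution converges in $L^1_W$. Then $M$ and $\theta$ are bounded, so for large $n$ we have $b_{\theta(t)}\ge1$ on $\{Y_n\le y\le2^nY_n\}$ at all times.

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $t\le T_n=(2^n-2)Y_n$, the function $\varphi=\chi((y-t)/Y_n)$ satisfies $\pa_t\varphi+L_\theta\varphi\ge-CY_n^{-3}y$. Hence
\[
\int_{y\ge(2^n-1)Y_n}c(x,T_n)\,dx\ge\frac{2^{-n}}{Y_n}-\frac{C2^n}{Y_n^2}\ge(1-C2^{-n})\frac{2^{-n}}{Y_n}.
\]
So at time $T_n\to\infty$ the mass in $\{y\ge(2^n-1)Y_n\}$ is at least $1-o(1)$. This contradicts convergence in $L^1_W$. \qed

\subsection{Failure of uniqueness: proof of Theorem~\ref{thm:sharp}(iii)}
We place packets of clusters on flat maxima of $V$. Each packet falls to the side dictated by the sign of $\theta$. After a delay it reverses that sign through the conservation law, which decides the fall of the next packet. The decision times accumulate at $t=0$, and both alternating sequences of signs turn out to be consistent.

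\emph{Step 1: the construction.} Let $a=y$, $\delta=10^{-4}$, $t_k=\delta^k$ and $w_k=\delta^3t_k^4$. Fix a large $n_0$, let $T=t_{n_0}$, and let $k$ range over $k>n_0$. Choose smooth, odd, non-decreasing functions $F_k$ with
\[
F_k=0\text{ on }[0,w_k],\qquad F_k=t_k^2\text{ on }[2w_k,2t_k^3],\qquad F_k=t_k\text{ on }[3t_k^3,\infty).
\]
Let $Y_k$ increase rapidly, and write $z=\log(y/Y_k)$ in the $k$th zone $\{|z|\le2\}$. Let $\chi$ be a cut-off equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Set $V=\sqrt y$ outside the zones, and in the $k$th zone
\[
V=(1-\chi(z))\sqrt y+\chi(z)\Big(8t_kY_k-\int_{Y_k}^yF_k\big(\log(\eta/Y_k)\big)\,d\eta\Big).
\]
Then $V'=-F_k(z)$ for $|z|\le1$. For large $Y_k$ we have $V\ge\sqrt y$, $|V'|\le Ct_k$ and $y|V''|\le C_k$ in the zone, with $C_k$ independent of $Y_k$. So the coefficients have the required properties if $Y_k$ grows fast enough. Again $y^{-2}$ is a barrier at every level.

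The datum is $q_0$ plus a sum of non-negative packets. The $k$th packet has integral $t_k/Y_k$ and is supported in $\{|z|\le w_k/8\}$. Let $\rho$ be the total mass of the datum. Fix one of the two sequences $\sigma_n=\pm(-1)^n$. Let $X$ be the set of $\theta\in C([0,T])$ such that for all $n\ge n_0$
\begin{equation}\label{X}
|\theta(t)|\le2t_{n+1}^2t\ \text{ on }[0,t_n],\qquad\sigma_n\theta(t)\ge\tfrac14t_{n+1}^2t\ \text{ on }[18t_{n+1},t_n].
\end{equation}
This set is non-empty, bounded, closed and convex, and the two choices of signs give disjoint sets. We shall show that the map $\cB\theta=\rho-M_\theta$ from the proof of Proposition~\ref{prop:ex} sends $X$ into itself. Schauder's theorem then gives two solutions on $[0,T]$, and Proposition~\ref{prop:ex} extends them to all times.

Fix $\theta\in X$. By linear uniqueness, $M_\theta=M_*+\sum_kM_k$. Here $M_*$ is the mass of the solution of \eqref{FP} with datum $q_0$, and $M_k$ is the mass of the $k$th packet evolved with zero boundary value. The constants $C$ below do not depend on $n_0$ or on the $Y_k$.

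\emph{Step 2: the equilibrium part.} Let $N_*$ be the tail of that solution. The function $\nu=N_*-\int_x^\infty q_0$ vanishes initially, solves $\pa_t\nu=\cA_\theta\nu+\theta e^{-V}$, and has $|\pa_x\nu(0,t)|\le C|\theta(t)|$. We have $e^{-V}\le Cy^{-2}$ and $\cA_\theta y^{-2}\le\lambda y^{-2}$ for an absolute constant $\lambda$. So for $s\le t$ and large $C_1,C_2$, the maximum principle gives
\[
|\nu(x,s)|\le C_1\Big(\sqrt t\,\big(1-x/\sqrt t\big)_+^3+C_2\,s\,t^{-1/2}e^{\lambda s}y^{-2}\Big)\sup_{[0,t]}|\theta| .
\]
Consequently
\begin{equation}\label{bulk}
|M_*(t)-M_*(0)|\le C\sqrt t\,\sup_{[0,t]}|\theta| .
\end{equation}

\emph{Step 3: a single packet.} The $k$th packet is $t_k/Y_k$ times the law of the diffusion $dy=y(\theta-V')\,dt+\sqrt{2y}\,dB$, killed at $y=1$. While $|z|\le1$, It\^o's formula gives $z=\zeta+\xi$, where
\[
\zeta(t)=\int_0^t\big(\theta+F_k(z)\big)\,ds,\qquad\xi(t)=z(0)-\int_0^t\frac{ds}y+\int_0^t\sqrt{2/y}\,dB .
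\]
Let $G_t$ be the event that $|\xi|\le w_k/4$ on $[0,t]$. As long as this bound holds we have $|z|\le1/20$. The exponential martingale inequality therefore gives
\[
\mathbb P(G_t^c)\le2\exp\big(-w_k^2Y_k/(Ct)\big)\le t^8\qquad\text{for }t\le T,
\]
once $Y_k$ is large. Since $\theta-V'$ is bounded, so is the second moment of $y/Y_k$. By Dynkin's formula and the Cauchy-Schwarz inequality,
\begin{equation}\label{Mk}
M_k(t)-M_k(0)=t_k\,\mathbb E\Big[\mathbf 1_{G_t}\int_0^te^z\big(\theta+F_k(z)\big)\,ds\Big]+O(t_kt^4).
\end{equation}

We claim that on $G_t$, at times $s\le t$,
\begin{equation}\label{phases}
\sigma_kF_k(z(s))\ \begin{cases}=0,&s\le18t_{k+1},\\ \in[0,t_k^2],&s\le t_k,\\ \ge0,&s\le t_{k-1},\\ =t_k,&9t_k\le s\le t_{k-1}.\end{cases}
\end{equation}
As $F_k$ is odd, we may assume $\sigma_k=1$. Up to time $18t_{k+1}$, \eqref{X} gives $|\int_0^s\theta|\le324\delta^4t_k^4\le w_k/4$, so $|z|\le w_k/2$ and $F_k(z)=0$. From then until $t_k$ we have $\theta\ge0$. So $\zeta$ increases, $F_k(z)\ge0$, and
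\[
\zeta(t_k)\ge-w_k/4+\tfrac18\delta^2t_k^4(1-324\delta^2)\ge3w_k .
\]
On all of $[0,t_{k-1}]$, \eqref{X} gives $|\theta|\le t_k^2/2$. Hence $\zeta'\le\frac32t_k^2$ until $z$ reaches $2t_k^3$, which cannot happen before time $t_k$. On $[t_k,t_{k-1}]$ the inequalities $z\ge2w_k$ and $\zeta'\ge t_k^2/2$ persist, so $z\ge3t_k^3$ from time $9t_k$ on. This proves \eqref{phases}.

\emph{Step 4: invariance of $X$.} Let $n\ge n_0$ and $t\le t_n$, and write $\eps=t_{n+1}^2t$. We add \eqref{bulk} and \eqref{Mk} over all packets.

By \eqref{X}, the contribution of \eqref{bulk}, the terms in \eqref{Mk} containing $\theta$, and the remainders are together $o(1)\eps$ as $n_0\to\infty$. By \eqref{phases}, the term containing $F_k$ vanishes for $k<n$, and for $k=n$ it is at most $2t_n^3t=o(1)\eps$ in size. Since $|F_k|\le t_k$, the terms with $k\ge n+2$ add up to at most $2\delta^2\eps$.

This leaves the term with $k=n+1$, whose size is at most $1.1\,\eps$. For $t\ge18t_{n+1}$ it has the sign $\sigma_{n+1}=-\sigma_n$, and its size is at least
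\[
0.9\,\mathbb P(G_t)\,t_{n+1}^2(t-9t_{n+1})\ge0.4\,\eps .
\]
Since $\cB\theta(t)=M_\theta(0)-M_\theta(t)$, the function $\cB\theta$ satisfies \eqref{X} if $n_0$ is large. \qed

\appendix
\section{Verification of the hypotheses}

\begin{lemma}\label{lem:tau}
Let $\vt>0$. If $E=O(W)$ and $A\le CW$, then \eqref{crit} holds with $K=4$. If instead $|V'|+|a'/a|+|W''/W'|=o(W')$, then for large $r$ and $r+1\le R\le\infty$
\[
\frac1C\int_{r+1<W<R}\frac{dx}{aW'}\le\tau_\vt(r,R)\le C\int_{r<W<R}\frac{dx}{aW'} .
\]
\end{lemma}

\begin{proof}
Let $m_r(x)=\int_{x_r}^xq_\vt$, so that $\tau_\vt(r,4r)=\int_{x_r}^{x_{4r}}m_r/(am_r')$. In the first case, $m_r(x_{2r})\ge e^{-Cr}$ and $m_r(x_{4r})\le e^{Cr}$ for large $r$. By $A\le CW$ and the Cauchy-Schwarz inequality,
\[
\frac rC\le\Big(\int_{x_{2r}}^{x_{4r}}\frac{dx}{\sqrt a}\Big)^2\le\tau_\vt(r,4r)\log\frac{m_r(x_{4r})}{m_r(x_{2r})}\le Cr\,\tau_\vt(r,4r).
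\]
In the second case we use the variable $y=W$ and $Q=q_0/W'$. Then
\[
\tau_\vt(r,R)=\int_r^R\frac{dy}{A}\int_r^y\frac{Q(\eta)}{Q(y)}e^{-\vt(y-\eta)}\,d\eta,\qquad\frac{dy}A=\frac{dx}{aW'} .
\]
For large $y$ we have $|\pa_y\log Q|\le\vt/2$. So the inner integral is at most $2/\vt$, and it is bounded below for $y\ge r+1$.
\end{proof}

\begin{lemma}\label{lem:CS}
Conditions (a)--(e) imply Assumption~\ref{H}, the bound $A+|L_0W|\le CW$, and \eqref{U}. Under them it suffices to use compactly supported test functions in Definition~\ref{def:sol}.
\end{lemma}

\begin{proof}
By (c), the derivatives of $V$, $\log a$ and $\log W'$ are $o(W')$, which gives Assumption~\ref{H}. By (c) and (d), $|L_0W|\le CA\le CW$. Hence the cut-offs $\zeta_R$ of \S\ref{s:reg} satisfy $|L_\theta\zeta_R|\le C\mathbf 1_{W\ge R}$, which gives the last assertion.

Condition \eqref{U} is invariant under the change of variable $\int_0^x a^{-1/2}$ if $h$ is transformed like $W'$. By \cite[Lemma A.1]{CS} we may therefore assume $a=1$. Then $b_\theta'$ and $W''$ are bounded and $|b_\theta|W'+W'^2\le CW$. So a large multiple of $\sqrt W$ satisfies \eqref{U}, as in \cite[Lemma 2.6]{CS}.
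\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assumption~\ref{H} and the second hypothesis of Lemma~\ref{lem:tau} hold for all the exponents considered. With $y=1+x$ and $\beta=\alpha+\kappa-2$, we have $A=\kappa^2y^\beta W$, $|L_0W|\le CA$, $aW'=\kappa y^{1+\beta}$ and
\[
\frac{(L_\theta W)'}{W'}=(\kappa-1)\beta\,y^{\beta-\kappa}+\theta\kappa(\beta+\kappa)\,y^\beta-\gamma(\beta+\gamma)\,y^{\beta-\kappa+\gamma}.
\]
If $\beta\le0$, this is bounded, so \eqref{U} holds with $h=W'$ and Theorems~\ref{thm:ex}--\ref{thm:uniq} apply.

If $\beta>0$ and $\theta\le0$, the second term is non-positive, and the third is negative and dominates the first. So $(L_\theta W)'\le CW'$. Lemma~\ref{lem:tau} gives $\tau_\vt(W(0),\infty)<\infty$. Finally, $q_0=y^{-\alpha}e^{-y^\gamma}$ has all moments, and $\int_x^\infty Wq_0\sim W(x)\int_x^\infty q_0$ as $x\to\infty$. Thus Theorem~\ref{thm:gel} applies.
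\end{proof}

\end{document}
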